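\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\newcommand{\push}{\mathrm{push}}
\newcommand{\shift}{\mathrm{shift}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\rd}{\mathrm{read}}
\newcommand{\chain}{\curvearrowright}
\newcommand{\edge}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}
\title{A Short Proof of the B\"uchi Theorem for\\
Weighted Operator Precedence Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the B\"uchi Theorem for Weighted OPL}
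\institute{}
\maketitle

\begin{abstract}
Droste, D\"uck, Mandrioli, and Pradella proved that restricted weighted MSO
logic has the same expressive power as weighted operator precedence automata
without pop weights and, over commutative semirings, as all weighted operator
precedence automata. We give a short proof of the full theorem from the
definitions, without assuming its unweighted case. In one direction we
multiply out the formula, so that no induction through closure properties of
weighted automata is needed. In the other we record each pop at the position
of its push, so that a run can be described like a run of a finite automaton.
\end{abstract}

\section{Introduction}

Two classical extensions of the theory of finite automata meet in this paper.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item B\"uchi, Elgot, and Trakhtenbrot \cite{Bue60,Elg61,Tra61} described the
regular languages by monadic second order (MSO) logic.
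\item Sch\"utzenberger \cite{Sch61} equipped automata with weights from a
semiring. Droste and Gastin \cite{DG07} later found a weighted MSO logic
whose restricted fragment matches these automata.
\end{itemize}
Both have been carried over to Floyd's \emph{operator precedence languages
(OPL)} \cite{Flo63}, which strictly include the visibly pushdown languages
\cite{AM09,CM12}. Lonati, Mandrioli, Panella, and Pradella \cite{LMPP15}
characterized OPL by automata (OPA) and by MSO logic. Droste, D\"uck,
Mandrioli, and Pradella \cite{DDMP17} then proved the weighted
characterization, which is Theorem~\ref{main} below.

The proof in \cite{DDMP17} takes the unweighted theorem and determinization
from \cite{LMPP15}. It shows that weighted OPA are closed under sums,
pointwise products (for commuting weights), scalar multiples, intersection
with OPL, and projections. It develops OPL step functions, and then translates
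formulas into weighted automata one connective at a time. For the converse, it
recovers the states involved in a pop through predicates on four positions of
the syntax tree, whose correctness rests on arguments from \cite{LMPP15}.

Our contribution is a proof which does without most of these steps.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item \emph{From formulas to automata.} We multiply out the whole formula by
distributivity. Each resulting term is the product of a rectangular array of
weights, taken row by row, and the restrictions of the logic allow us to take
it column by column instead (Lemma~\ref{lem:nf}). Afterwards, one construction
of a weighted automaton and a disjoint union suffice.
\item \emph{From automata to formulas.} We store a push and its pop in one
label. The stack condition then holds by the choice of labels, and it remains
to say that consecutive transitions fit. The order of the moves comes from one
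existential formula, see~\eqref{eq:order}. This treats both parts of the
theorem together.
\item \emph{No imported results.} Section~\ref{sec:prelim} proves the few
facts on unweighted OPA that we use.
\end{itemize}

Several ingredients are known. Lemmas~\ref{lem:det} and~\ref{lem:mso} are
results of \cite{LMPP15}; we prove them by the summary construction for
input-driven automata \cite{BV83,AM09} and by B\"uchi's induction. Separating
the parser from the finite control is customary for OPL, see for instance
\cite{Pra26}. Lemma~\ref{lem:weights} is one half of the Nivat theorem of
\cite{DDMP17}, and that paper also moves pop weights to pushes, by a
construction on automata. Sentences with a single product quantifier, and the
encoding of its values by set variables, occur already in \cite{DG07}.
Representing moves by two copies of the positions is a standard kind of
logical interpretation \cite{CE12}.

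Closest in aim is the work of Gastin and Monmege \cite{GM18}, who unify many
theorems of this type through a core logic. That logic has no binary product,
so formulas with products need a further translation; its equational laws are
studied in \cite{AP21}. Closest in method is Perevoshchikov \cite{Per15}, who
treats a logic on infinite words by a Nivat decomposition and the unweighted
theorem. In his logic the sum quantifiers form a prefix by definition.

\section{Preliminaries}\label{sec:prelim}

An \emph{OP alphabet} $(\Sigma,M)$ is a finite alphabet $\Sigma$ with a matrix
$M$ that gives each ordered pair of letters at most one of the relations
$\lessdot,\doteq,\gtrdot$. The delimiter $\#\notin\Sigma$ satisfies
$\#\lessdot a\gtrdot\#$ for all $a\in\Sigma$. For $w=a_1\dots a_n$ with
$n\ge1$, put $[w]=\{1,\dots,n\}$ and $a_0=a_{n+1}=\#$. For positions we write
$i\lessdot j$ if $a_i\lessdot a_j$, and likewise for $\doteq$ and $\gtrdot$.

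The \emph{chain relation} $\chain$ is the least relation on $\{0,\dots,n+1\}$
such that $k_0\chain k_{m+1}$ whenever $m\ge1$,
\begin{equation}\label{eq:chain}
k_0\edge k_1\edge\dots\edge k_{m+1}
\quad\text{and}\quad
k_0\lessdot k_1\doteq\dots\doteq k_m\gtrdot k_{m+1}\enspace.
\end{equation}
Here $i\edge j$ stands for ``$j=i+1$ or $i\chain j$''; we call such a pair an
\emph{edge}. The word $w$ is \emph{compatible} if $0\chain n+1$. We consider
only compatible words, and denote their set by $(\Sigma,M)^+$. An alphabet
$\Sigma\times D$ inherits the precedences of $\Sigma$, and we write its words
as pairs $(w,u)$ with $u\in D^n$.

The \emph{parser} on $w$ has a stack of positions, initially holding only $0$,
and a lookahead position, initially $1$. It \emph{visits} $(i,j)$ when $i$ is
on top and $j$ is the lookahead. At $(0,n+1)$ it stops. Otherwise it
\emph{pushes} a new cell holding $j$ if $i\lessdot j$, it \emph{shifts},
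replacing $i$ by $j$, if $i\doteq j$, and it \emph{pops} the top cell if
$i\gtrdot j$. Pushes and shifts \emph{read} $j$ and advance the lookahead. We
write $\rd_j$ for the move that reads $j$. If this move is a push, $\pop_j$
denotes the move that removes the cell it created.

\begin{example}
Take $a+a\times a$ with the usual precedences. The moves are
\[
\rd_1,\ \pop_1,\ \rd_2,\ \rd_3,\ \pop_3,\ \rd_4,\ \rd_5,\
\pop_5,\ \pop_4,\ \pop_2\enspace.
\]
The five pops lead to the pairs $(0,2)$, $(2,4)$, $(4,6)$, $(2,6)$, $(0,6)$.
\end{example}

\begin{lemma}\label{lem:parser}
The parser reaches $(0,n+1)$, and the pairs it visits are exactly the edges.
It visits $(i,j)$ immediately after a pop iff $i\chain j$.
\end{lemma}
\begin{proof}
Every visited pair is an edge, by induction on time. Initially and after a
read, the pair has the form $(j,j+1)$. Suppose a pop leads to $(k_0,k_{m+1})$,
and the removed cell held $k_1,\dots,k_m$ in turn. The push, the shifts, and
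the pop of this cell were made at the pairs $(k_s,k_{s+1})$, $0\le s\le m$.
Hence \eqref{eq:chain} holds and $k_0\chain k_{m+1}$.

Conversely, we claim that for every edge $(i,j)$, the parser started at
$(i,i+1)$ arrives at $(i,j)$ with the same stack. We use induction on $j-i$,
the case $j=i+1$ being trivial. If the edge arises from \eqref{eq:chain},
apply the claim to each $(k_s,k_{s+1})$ in turn: the parser pushes $k_1$,
replaces it by $k_2,\dots,k_m$, and pops this cell with lookahead $k_{m+1}$.
This proves the claim. Since $0\chain n+1$, the parser reaches $(0,n+1)$. It
therefore visits all pairs $(i,i+1)$, and so all edges. Finally, $i\chain j$
implies $j>i+1$, so such a pair is visited only after a pop.
\qed
\end{proof}

\begin{definition}\upshape
An \emph{OPA} over $(\Sigma,M)$ is a tuple $\cA=(Q,I,F,\delta)$ with a finite
state set $Q$, sets $I,F\subseteq Q$ of initial and final states, and
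transition relations
$\delta_\push,\delta_\shift\subseteq Q\times\Sigma\times Q$ and
$\delta_\pop\subseteq Q\times Q\times Q$.
\end{definition}

The first and last components of a transition are its \emph{source} and
\emph{target}. An OPA makes the moves of the parser. A push stores its source
in the new cell, shifts leave this state unchanged, and a pop transition
$(q,p,r)$ requires the stored state to be $p$. Thus an \emph{accepting run} on
$w$, in the sense of \cite{LMPP15,DDMP17}, is a choice of one transition for
each move such that:
\begin{description}
\item[(R1)] the transition at $\rd_j$ has the letter $a_j$, and lies in
$\delta_\push$ or $\delta_\shift$ according to the kind of this move;
\item[(R2)] the transition at $\pop_j$ lies in $\delta_\pop$, and its middle
component is the source of the transition at $\rd_j$;
\item[(R3)] the target at each move is the source at the next, the first
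source is in $I$, and the last target is in $F$.
\end{description}
An \emph{OPL} is the set of words on which some OPA has an accepting run. An
OPA is \emph{deterministic} if $|I|=1$ and its transition relations are total
functions of their first two components.

\begin{lemma}\label{lem:det}
Every OPL is accepted by a deterministic OPA.
\end{lemma}
\begin{proof}
Given $\cA=(Q,I,F,\delta)$, take as states all relations
$R\subseteq Q\times Q$. The identity is initial, and $R$ is final if it meets
$I\times F$. With $\circ$ denoting composition from left to right, the
successor of $R$ is
\begin{align*}
&\{(p,q)\mid(p,a,q)\in\delta_\push\} &&\text{on pushing $a$,}\\
R\circ{}&\{(p,q)\mid(p,a,q)\in\delta_\shift\} &&\text{on shifting $a$,}\\
T\circ{}&\{(p,r)\mid\exists q:(p,q)\in R,\ (q,p,r)\in\delta_\pop\}
 &&\text{on popping the state $T$.}
\end{align*}
Let the \emph{current segment} consist of the push that created the top cell
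and all moves since, or of all moves so far if $0$ is on top. Each pop in it
has its push in it. By induction on time, the current state is the set of all
$(p,q)$ such that $\cA$ can perform the current segment from $p$ to $q$.
Indeed, a push starts a new segment and a shift extends the current one. After
a pop, the current segment consists of the segment described by $T$, the
segment described by $R$, and the pop; the state that $\cA$ finds in the cell
is the state $p$ in which it began the second segment. At the end, the current
segment consists of all moves.
\qed
\end{proof}

\begin{definition}\upshape
The \emph{boolean formulas} are given by
\[
\beta::=\Lab_a(x)\mid x\le y\mid x\chain y\mid x\in X\mid\neg\beta\mid
\beta\vee\beta\mid\exists x.\beta\mid\exists X.\beta\enspace,
\]
where $a\in\Sigma\cup\{\#\}$, and $\Lab_a(x)$ says that position $x$
carries $a$.
\end{definition}

An \emph{assignment} $\sigma$ maps first-order variables to elements of $[w]$
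and set variables to subsets of $[w]$. The quantifiers $\exists$ range over
$\{0,\dots,n+1\}$, as in \cite{LMPP15}. They can be relativized to $[w]$ using
$\Lab_\#$, and the next lemma shows that the two conventions are equally
expressive. We use definable notions such as $x<y$, $x\edge y$, and
$x\lessdot y$ freely.

\begin{lemma}\label{lem:delim}
Every boolean formula is equivalent to one whose quantifiers range over $[w]$
only.
\end{lemma}
\begin{proof}
Split each $\exists x$ into the cases $x=0$, $x\in[w]$, $x=n+1$, and each
$\exists X$ according to $X\cap\{0,n+1\}$. Atoms involving a delimiter become
true or false, except for $0\chain y$ and $x\chain n+1$ with $x,y\in[w]$. Each
position in $[w]$ enters the stack once and leaves it once. So, by
Lemma~\ref{lem:parser}, exactly one edge into it is not of type $\gtrdot$, and
exactly one edge out of it is not of type $\lessdot$. Hence $0\chain y$ iff
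$y\ne1$ and all edges from $[w]$ to $y$ have type $\gtrdot$. Likewise,
$x\chain n+1$ iff $x\neq n$ and all edges from $x$ to $[w]$ have type
$\lessdot$.
\qed
\end{proof}

For a finite set $\cV$ of variables, the \emph{code} of $w$ with an assignment
of $\cV$ is the word $(w,u)$ over $\Sigma\times2^\cV$ in which $u_i$ is the set
of variables whose value is or contains $i$.

\begin{lemma}\label{lem:mso}
If $\cV$ contains the free variables of a boolean formula $\beta$, then the
codes of all $(w,\sigma)\models\beta$ form an OPL.
\end{lemma}
\begin{proof}
OPL are closed under union, by disjoint union of automata, and under
complement, by Lemma~\ref{lem:det}. They are closed under erasing a variable
from all letters: erase it from the transitions, which does not affect the
moves. A finite automaton becomes an OPA if we use its transitions for pushes
and shifts and let pops keep the current state. This covers the set of all
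codes and all atoms other than $x\chain y$. By Lemma~\ref{lem:delim} and
induction on $\beta$, it remains to test this atom on codes.

We use states $(b,c)\in\{0,1\}^2$. The bit $b$ says that $\sigma(x)$ is on top
of the parser's stack, and $c$ says that some pop since the last read has
exposed $\sigma(x)$. The state $(0,0)$ is initial and all states are final.
Reading $(a,v)$ leads to $(1,0)$ if $x\in v$ and to $(0,0)$ otherwise, but is
forbidden if $y\in v$ and $c=0$. A pop from $(b,c)$ with stored state
$(b',c')$ leads to $(b',c\vee b')$. A code is thus accepted iff some pop leads
to $(\sigma(x),\sigma(y))$, which by Lemma~\ref{lem:parser} means
$\sigma(x)\chain\sigma(y)$.
\qed
\end{proof}

\section{Weighted OPA}

From now on $\KK=(K,+,\cdot,0,1)$ is a semiring, not necessarily commutative.
A \emph{series} is a map $(\Sigma,M)^+\to K$.

\begin{definition}\upshape
A \emph{weighted OPA (wOPA)} $\cA$ is an OPA with maps
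$\wt_{op}:\delta_{op}\to K$ for $op\in\{\push,\shift,\pop\}$. It is
\emph{restricted (an rwOPA)} if all pop weights are $1$. The weight of a run is
the product of its transition weights in the order of the moves. The
\emph{behavior} $\sem{\cA}$ maps $w$ to the sum of the weights of all
accepting runs on $w$.
\end{definition}

Apart from disjoint union, we need only the following construction.

\begin{lemma}\label{lem:weights}
Let $D$ be finite, $L$ an OPL over $\Sigma\times D$, and $k:D\to K$. There is
an rwOPA $\cA$ with
\[
\sem{\cA}(w)=\sum_{u\,:\,(w,u)\in L}k(u_1)\cdots k(u_n)\enspace.
\]
\end{lemma}
\begin{proof}
Let $\cB=(Q,I,F,\delta)$ be a deterministic OPA for $L$. The automaton $\cA$
has the same $Q$, $I$, $F$, and $\delta_\pop$. Every triple in
$Q\times\Sigma\times Q$ is both a push and a shift transition of $\cA$, with
\[
\wt_{op}(p,a,q)=\sum_{d\,:\,(p,(a,d),q)\in\delta_{op}}k(d)
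\qquad(op\in\{\push,\shift\})\enspace.
\]
By distributivity, the weight of an accepting run of $\cA$ on $w$ is the sum
of $k(u_1)\cdots k(u_n)$ over those $u$ for which the same sequence of states
gives an accepting run of $\cB$ on $(w,u)$. There is exactly one such sequence
if $(w,u)\in L$, and none otherwise.
\qed
\end{proof}

\section{Weighted MSO-Logic and a Normal Form}

\begin{definition}[\cite{DDMP17}]\upshape
The formulas of $\MSO(\KK)$ are given by
\[
\varphi::=\beta\mid k\mid\varphi\oplus\varphi\mid\varphi\otimes\varphi\mid
\textstyle\bigoplus_x\varphi\mid\bigoplus_X\varphi\mid\prod_x\varphi\enspace,
\]
where $\beta$ is boolean and $k\in K$. A formula is \emph{almost boolean} if it
is built from boolean formulas and constants by $\oplus$ and $\otimes$ alone.
Let $\const(\varphi)$ be the set of constants in $\varphi$. We call $\varphi$
\emph{restricted} if
\begin{itemize}
\item in each subformula $\prod_x\gamma$, the formula $\gamma$ is almost
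boolean, and
\item in each subformula $\psi\otimes\theta$, the formula $\psi$ is almost
boolean or every element of $\const(\psi)$ commutes with every element of
$\const(\theta)$.
\end{itemize}
\end{definition}

The value $\sem{\varphi}(w,\sigma)\in K$ is defined as follows. A boolean
formula has value $1$ if it holds and $0$ otherwise, and $k$ has value $k$. The
connectives $\oplus$ and $\otimes$ denote $+$ and $\cdot$. The quantifiers
$\bigoplus_x$ and $\bigoplus_X$ sum over the elements and the subsets of $[w]$,
respectively, and $\prod_x$ multiplies over $x=1,\dots,n$ in this order. A
sentence $\varphi$ thus defines a series $\sem{\varphi}$.

\begin{lemma}\label{lem:nf}
Every restricted sentence $\varphi$ is equivalent to a finite $\oplus$-sum of
sentences $\bigoplus_{\xi_1}\cdots\bigoplus_{\xi_m}\prod_x\gamma$, where
$m\ge0$, the $\xi_i$ are distinct variables of either order, and $\gamma$ is
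almost boolean.
\end{lemma}
\begin{proof}
The sentence $\varphi$ is built by $\oplus$, $\otimes$, and sum quantifiers
from \emph{factors}: boolean formulas, constants, and formulas beginning with
$\prod$. Rename the bound variables apart and multiply out. By the two
distributive laws and commutativity of addition, $\varphi$ becomes a finite
sum of sentences
\[
\textstyle\bigoplus_{\xi_1}\cdots\bigoplus_{\xi_m}
(\lambda_1\otimes\dots\otimes\lambda_r)\enspace,
\]
where the $\lambda_s$ are factors. For $s<t$, the factors $\lambda_s$ and
$\lambda_t$ come from the left and the right operand of some $\otimes$ in
$\varphi$. As $\varphi$ is restricted,
\begin{equation}\label{eq:commute}
\text{$\lambda_s$ is almost boolean, or $\const(\lambda_s)$ and
$\const(\lambda_t)$ commute.}
\end{equation}

With one fresh variable $x$, write every $\lambda_s$ as $\prod_x\gamma_s$ with
$\gamma_s$ almost boolean. If $\lambda_s$ begins with $\prod$, this is a
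renaming. Otherwise take
$\gamma_s=(\first(x)\otimes\lambda_s)\oplus\neg\first(x)$, where the boolean
formula $\first(x)$ says $x=1$.

Fix $(w,\sigma)$ and consider the $r\times n$ array
$c_{s,i}=\sem{\gamma_s}(w,\sigma[x\to i])$. Its product row by row is the value
of $\lambda_1\otimes\dots\otimes\lambda_r$. Its product column by column is the
value of $\prod_x(\gamma_1\otimes\dots\otimes\gamma_r)$. The two orders differ
only on pairs $c_{s,j},c_{t,i}$ with $s<t$ and $i<j$, so it suffices to show
that these commute. If $\lambda_s$ is almost boolean, then $c_{s,j}=1$ because
$j>1$. Otherwise we use the second case of \eqref{eq:commute}. The entries of
row $s$ are obtained from $\const(\lambda_s)\cup\{0,1\}$ by sums and products,
and the elements commuting with a given element form a subsemiring. So
$c_{s,j}$ commutes with every constant of $\lambda_t$, and then, for the same
reason, with $c_{t,i}$.
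\qed
\end{proof}

\section{Characterization of Regular Series}

\begin{proposition}\label{prop:toAut}
Every restricted sentence of $\MSO(\KK)$ defines the behavior of an rwOPA.
\end{proposition}
\begin{proof}
The disjoint union of rwOPA adds their behaviors. By Lemma~\ref{lem:nf}, we
may therefore assume that the sentence is
$\varphi=\bigoplus_{\xi_1}\cdots\bigoplus_{\xi_m}\prod_x\gamma$ with $\gamma$
almost boolean. The value of $\gamma$ depends only on the truth values of the
finitely many boolean formulas from which it is built. Hence it lies in a
finite set $C\subseteq K$, and for each $c\in C$ a boolean combination
$\beta_c$ of these formulas says that the value is $c$. With fresh set
variables $X_c$, put
\[
\cV=\{\xi_1,\dots,\xi_m\}\cup\{X_c\mid c\in C\},\qquad
\beta=\forall x\in[w].\bigwedge_{c\in C}(x\in X_c\leftrightarrow\beta_c)
\enspace.
\]
Let $L$ be the OPL given by Lemma~\ref{lem:mso} for $\beta$, and let
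$k(v)=\sum_{c\,:\,X_c\in v}c$ for $v\subseteq\cV$. Each assignment $\sigma$ of
$\xi_1,\dots,\xi_m$ has exactly one extension to $\cV$ that satisfies $\beta$,
and its code $(w,u)$ has $k(u_i)=\sem{\gamma}(w,\sigma[x\to i])$. Thus
$\sem{\varphi}(w)=\sum_{u\,:\,(w,u)\in L}k(u_1)\cdots k(u_n)$, and
Lemma~\ref{lem:weights} applies.
\qed
\end{proof}

\begin{proposition}\label{prop:toLog}
Let $\cA$ be a wOPA whose pop weights commute with all its transition weights.
Then $\sem{\cA}$ is defined by a restricted sentence of $\MSO(\KK)$.
\end{proposition}
\begin{proof}
Let the set $D$ of \emph{labels} consist of all shift transitions and all pairs
\[
\big((p,a,q),(q',p,r)\big)\in\delta_\push\times\delta_\pop\enspace.
\]
Encode an accepting run by the word $u\in D^n$ in which $u_x$ is the
transition at $\rd_x$, paired with the transition at $\pop_x$ if $\rd_x$ is a
push. This encoding is injective. Since (R2) is built into $D$, its image
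consists of the words $u$ that satisfy (R1) and (R3). We represent $u$ by the
sets $X_d=\{x\mid u_x=d\}$ and describe the image by a boolean formula $\psi$.

First, $\psi$ says that each $x\in[w]$ lies in exactly one $X_d$, that the
letter in $d$ is $a_x$, and that $d$ is a shift transition iff
$\exists z.(z\edge x\wedge z\doteq x)$. By Lemma~\ref{lem:parser}, this
expresses (R1).

For (R3) we need the order $\prec$ in which the moves are made. Clearly
$\rd_x\prec\rd_y$ iff $x<y$. For a pushed position $x$ and any $y\in[w]$,
\begin{equation}\label{eq:order}
\pop_x\prec\rd_y\quad\Longleftrightarrow\quad
\exists i\,\exists j.\,(i<x<j\le y\ \wedge\ i\chain j)\enspace.
\end{equation}
From left to right, take the pair $(i,j)$ visited immediately after $\pop_x$.
From right to left, consider the moment when the parser visits $(i,j)$. It has
read $x$ but not $y$. It has also made the move $\pop_x$, since between $\rd_x$
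and $\pop_x$ the top position is at least $x$. Next, for pushed positions
$x<y$, the stack discipline gives $\pop_x\prec\pop_y$ iff
$\pop_x\prec\rd_y$. As $\prec$ is linear, all comparisons of moves are now
definable.

A quantifier over moves $\mu$ is a quantifier over $x\in[w]$ with the two
cases $\mu=\rd_x$ and, if $u_x$ is a pair, $\mu=\pop_x$. The statements
$\src_q(\mu)$ and $\tgt_q(\mu)$, that the transition at $\mu$ has source $q$
or target $q$, are disjunctions of atoms $x\in X_d$. So we can express (R3) by
adding to $\psi$ the conjuncts
\begin{align*}
&\forall\mu\,\forall\nu.\ \big(\mu\prec\nu\wedge
 \neg\exists\kappa.\,\mu\prec\kappa\prec\nu\big)\to
 \textstyle\bigvee_{q\in Q}\big(\tgt_q(\mu)\wedge\src_q(\nu)\big)\enspace,\\
&\forall\mu.\ (\neg\exists\kappa.\,\kappa\prec\mu)\to
 \textstyle\bigvee_{q\in I}\src_q(\mu)\enspace,\\
&\forall\mu.\ (\neg\exists\kappa.\,\mu\prec\kappa)\to
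 \textstyle\bigvee_{q\in F}\tgt_q(\mu)\enspace.
\end{align*}

Let $k_d$ be the weight of $d$ if $d$ is a shift transition, and the push
weight times the pop weight if $d$ is a pair. With $D=\{d_1,\dots,d_\ell\}$,
put
\[
\varphi=\textstyle\bigoplus_{X_{d_1}}\cdots\bigoplus_{X_{d_\ell}}
\Big(\psi\otimes\prod_x\big((x\in X_{d_1}\otimes k_{d_1})\oplus\dots\oplus
(x\in X_{d_\ell}\otimes k_{d_\ell})\big)\Big)\enspace,
\]
or $\varphi=0$ if $D$ is empty. The body of $\prod_x$ is almost boolean and
every $\otimes$ has a boolean left operand, so $\varphi$ is restricted. Its
value on $w$ is the sum of $k_{u_1}\cdots k_{u_n}$ over the encodings $u$ of
accepting runs. This product arises from the weight of the run by moving each
pop weight to just after the weight of its push. By hypothesis, this does not
change its value. Hence $\sem{\varphi}=\sem{\cA}$.
\qed
\end{proof}

Together, the two propositions give the main theorem of \cite{DDMP17}.

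\begin{theorem}\label{main}
Let $(\Sigma,M)$ be an OP alphabet, $\KK$ a semiring, and
$S:(\Sigma,M)^+\to K$ a series.
\begin{enumerate}
\item $S$ is the behavior of an rwOPA iff $S$ is defined by a restricted
sentence of $\MSO(\KK)$.
\item If $\KK$ is commutative, then $S$ is the behavior of a wOPA iff $S$ is
defined by a restricted sentence of $\MSO(\KK)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:toAut} gives both ``if'' parts. The hypothesis of
Proposition~\ref{prop:toLog} holds when all pop weights are $1$, and also when
$\KK$ is commutative.
\qed
\end{proof}

\section{Conclusion}

We have derived the logical characterization of weighted OPA from the
definitions. Each direction rests on one reordering of a product: rows against
columns in Lemma~\ref{lem:nf}, and pops moved to their pushes in
Proposition~\ref{prop:toLog}. These are the only places where weights have to
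commute, and they account for the two restrictions in the theorem that concern
noncommutative semirings.

Two further known results follow at once. Lemma~\ref{lem:mso} and the sentence
$\exists X_{d_1}\dots\exists X_{d_\ell}.\psi$ give the unweighted
characterization of \cite{LMPP15} on finite words. Applying
Proposition~\ref{prop:toLog} and then Proposition~\ref{prop:toAut} removes the
pop weights of a wOPA whenever they commute with all its weights, which for
commutative semirings is a theorem of \cite{DDMP17}. Some such hypothesis is
needed, since that paper shows that wOPA are in general more expressive than
rwOPA.

\end{document}
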